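\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\td}{\tilde}
\numberwithin{equation}{section}

\begin{document}

\title[Entire convex curvature flow without conditions at infinity]
{Entire convex curvature flow in Minkowski space without conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
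We consider entire, spacelike, strictly convex hypersurfaces in Minkowski space that move by a power $\al>0$ of a curvature function. We show that the flow is determined by its initial hypersurface, with no assumption at infinity. For the associated graph equation this is true exactly when $\al<1$. For a class of speeds containing that of Wang and Xiao, the flow exists for all time from every such hypersurface. Its rescaled limit depends only on the Gauss image, and is the hyperboloid if and only if the Gauss map is onto.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski space $\R^{n,1}$, $n\geq2$, is $\R^{n+1}$ with the inner product
\[\langle X,X\rangle=x_1^2+\dots+x_n^2-x_{n+1}^2.\]
We call a hypersurface \emph{admissible} if it is the graph of a function $u\in C^\infty(\R^n)$ with $|Du|<1$ and $D^2u>0$. Its future unit normal $\nu$ takes values in the hyperboloid $\HH^n$. For $\al>0$ we study the flow
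\be\label{flow}
\frac{\p X}{\p t}=F^\al\nu,\qquad F=f(\kappa_1,\dots,\kappa_n)=\frac1{f_*(\kappa_1^{-1},\dots,\kappa_n^{-1})}.
\ee
A \emph{solution of \eqref{flow}} is a smooth map $X:\R^n\times[0,T]\to\R^{n,1}$ satisfying this equation, such that each $X(\cdot,t)$ is an embedding onto an admissible hypersurface $\M_t$. The function $f_*$ is defined on the positive cone $\Gamma_n^+$. We always assume that
\be\label{c1}
\begin{gathered}
f_*\text{ is smooth, symmetric and homogeneous of degree one,}\\
f_*^i:=\p f_*/\p\la_i>0,\qquad f_*(1,\dots,1)=1.
\end{gathered}
\ee
For existence we also assume that
\be\label{c2}
f_*\text{ is concave and extends continuously by $0$ to }\p\Gamma_n^+.
\ee
The graph function of a solution satisfies
\be\label{graph}
u_t=F^\al\sqrt{1-|Du|^2}.
\ee
A smooth solution of \eqref{graph} on $\R^n\times[0,T]$ with admissible graphs is called a \emph{graphical solution}. We shall see that it need not come from a solution of \eqref{flow}, because the normal flow lines may reach infinity in finite time.

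Andrews, Chen, Fang and McCoy \cite{ACFM} proved long time existence and rescaled convergence to $\HH^n$ for co-compact initial data. The closest result to ours is the extension of this to entire hypersurfaces by Wang and Xiao \cite[Theorem 2]{WX1}. Besides \eqref{c1} and \eqref{c2}, they require $\sum f_*^i\la_i^2\geq\e_0f_*\sum\la_i$ and a condition equivalent to
\be\label{c3}
f_*(s,1,\dots,1)\to\infty\quad\text{as }s\to\infty.
\ee
Their initial graph $u_0$ has bounded curvature and bounded derivatives of curvature, and lies between two hyperboloids $\sqrt{|x|^2+C_0}$ and $\sqrt{|x|^2+C_1}$. Their solution is unique among those with $u-|x|\to0$. In \cite{WX2,WX3} they treat the speeds $\sigma_k^{\al/k}$ with $\al\geq1$. There, under curvature bounds on $\M_0$, they construct graphical solutions whose values at infinity move with time and whose rescalings converge to other self-expanders. Related entire flows appear in \cite{Ecker,BS,QWW}, and in Euclidean space in \cite{CDKL,LL}.

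We need only \emph{one} of the following conditions.

\smallskip\noindent\textbf{Conditions B:}
\begin{enumerate}
\item[(B1)] $\al\leq1$.
\item[(B2)] For each $L$, the functions $f_*^i(\la)(1+\la_i^2)$ have a positive lower bound on $\{f_*=1,\ \sum_kf_*^k\leq L\}$.
\item[(B3)] $F$ is bounded on $\M_0$.
\item[(B4)] $u_0(x)-|x|\to0$ as $|x|\to\infty$.
\end{enumerate}
The first two place no restriction on $\M_0$. Condition (B2) follows from \eqref{c3}, and also holds when $F$ is a multiple of $\sigma_k^{1/k}$ (Remark \ref{rB2}). Thus the hypotheses of \cite{WX1} give (B2), (B3) and (B4) simultaneously.

Let $B$ be the open unit ball of $\R^n$, viewed as the Klein model of $\HH^n$. Then $\Omega=Du_0(\R^n)\subset B$ is the Gauss image of $\M_0$. We regard the support function $v=\langle X,\nu\rangle$ as a function of $(\nu,t)$, and set
\[R(t)=[(1+\al)t]^{\frac1{1+\al}}.\]

\begin{theo}\label{main}
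Assume \eqref{c1}, \eqref{c2} and one of (B1)--(B4). Then \eqref{flow} has exactly one solution starting from a given embedding onto an admissible hypersurface $\M_0$, and this solution exists for all $t\geq0$. Every $\M_t$ has Gauss image $\Omega$. As $t\to\infty$, the graphs $\M_t/R(t)$ converge locally uniformly to a convex entire graph that depends only on $f$, $\al$ and $\Omega$. Moreover:
\begin{enumerate}
\item[(a)] The limit is $\HH^n$ if and only if $\Omega=B$. In this case $v/R\to-1$ in $C^\infty_{loc}(\HH^n)$.
\item[(b)] If $u_0-|x|$ is bounded, then $v/R+1=O(t^{-1/(1+\al)})$ in every $C^k_{loc}$. If $|x|\leq u_0\leq\sqrt{|x|^2+C}$, then $\|v/R+1\|_{C^k(\HH^n)}=O(t^{-1})$ for every $k$. Both rates are optimal.
\item[(c)] If \eqref{c3} holds, then for every $\Omega$ the function $v/R$ converges in $C^\infty_{loc}(\Omega)$ to the support function of a strictly convex solution of $F^\al=-\langle X,\nu\rangle$.
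\end{enumerate}
\end{theo}

The uniqueness assertion holds more generally. Let
\[U(\xi,t)=\sup_x\,\bigl(x\cdot\xi-u(x,t)\bigr)\in(-\infty,+\infty],\qquad\xi\in\bar B,\]
be the Legendre transform of $u$, and put $U_0=U(\cdot,0)$ and $w=\sqrt{1-|\xi|^2}$. The restriction of $U$ to $\p B$ is the null support function of \cite{BSS}. It encodes the domain of dependence of $\M_t$.

\begin{theo}\label{uniq}
Assume only \eqref{c1}, and let $\al>0$. For a graphical solution $u$ on $[0,T]$ the following are equivalent:
\begin{enumerate}
\item[(i)] its graphs are the images of a solution of \eqref{flow};
\item[(ii)] $U(\cdot,t)=U_0$ on $\p B$ for all $t$;
\item[(iii)] $U\geq U_0-R(t)w$ on $\bar B\times[0,T]$.
\end{enumerate}
At most one graphical solution with given initial value has these properties, so \eqref{flow} has at most one solution with given initial embedding. The properties hold automatically if $\al<1$, or if $\M_t$ is complete for every $t>0$.

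If $\al\geq1$ and \eqref{c2} holds, there is an admissible hypersurface from which two different graphical solutions start.
\end{theo}

\begin{rmk}
It is argued in \cite[Remark 4]{WX1} that trapping between hyperboloids is needed for convergence to $\HH^n$, since other self-expanders exist. By Theorem \ref{uniq}, the solutions of \cite{WX2,WX3} with moving values at infinity solve \eqref{graph} but admit no normal parametrization on all of $\R^n$. For \eqref{flow} itself, only the Gauss image matters.
\end{rmk}

\begin{rmk}
We do not settle existence when $\al>1$ and (B2), (B3), (B4) all fail. Such speeds lie outside the class of \cite{WX1}. Conditions B enter only through Lemma \ref{pos}.
\end{rmk}

Section \ref{special} introduces the special solutions used as barriers. In Section \ref{approx} we solve an approximate problem by passing to closed hyperbolic manifolds, which avoids boundary estimates. Section \ref{local} contains the local estimates. There the cutoff function in the $C^2$ estimate is the difference of two solutions. Theorem \ref{uniq} is proved in Section \ref{uniqueness}, and convergence in Section \ref{conv}.

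\section{Special solutions of the flow}\label{special}

\subsection{The Legendre transform}
Let $u$ be admissible. Then $\Omega=Du(\R^n)$ is open and convex. The transform $U$ is convex and lower semicontinuous, smooth in $\Omega$, and $+\infty$ off $\bar\Omega$ (see \cite[\S26]{Rock}). We often use that
\be\label{subgr}
\text{if $x$ is a subgradient of $U$ at $\xi\in\bar B$, then $\xi=Du(x)\in\Omega$.}
\ee
Conversely, a smooth function $U$ on an open convex set $\Omega\subset B$, with $D^2U>0$ and $DU(\Omega)=\R^n$, is the transform of an admissible function. The last condition holds if $|DU|\to\infty$ at $\p\Omega$.

Let $\mathcal H$ be the set of affine functions $h$ with $|Dh|=1$ and $\inf_\Omega h=0$. They satisfy $|h|\leq2$ on $\bar B$. The function $d=\inf_{\mathcal H}h$ is the distance to $\p\Omega$ in $\Omega$, and $d\leq0$ elsewhere. The letter $\ell$ always denotes an affine function.

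Put $E=1/w$ and identify $\xi\in B$ with $\nu=E(\xi,1)\in\HH^n$. Then $v=EU$. The hyperbolic metric $g$, with connection $\nabla$, satisfies
\[E^2|d\xi|^2\leq g\leq E^4|d\xi|^2,\qquad|\nabla E|^2=E^2-1.\]
Write $\La[\psi]=\nabla^2\psi-\psi g$. As bilinear forms, $\La[EZ]=E\,D^2Z$. The eigenvalues $\la_1\geq\dots\geq\la_n$ of $\La=\La[v]$ with respect to $g$ are the radii of curvature. As in \cite{WX1}, equation \eqref{graph} becomes
\be\label{dual}
U_t=-wS,\quad\text{or}\quad v_t=-S,\qquad\text{where }S=F^\al=f_*(\La)^{-\al}.
\ee
A function $Z$ with $D^2Z>0$ is a \emph{subsolution} if $Z_t\leq-wf_*(\La[EZ])^{-\al}$, and a \emph{supersolution} if the reverse inequality holds.

\subsection{Hyperboloids and translators}
Since $R'=R^{-\al}$, the hyperboloids $\ell-R(t+t_0)w$ solve \eqref{dual}. If $U$ is a solution and $\mu>0$, so is
\be\label{scale}
U^\mu(\xi,t)=\mu^{-1}U(\xi,\mu^{1+\al}t).
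\ee
For a radial function $W(r)$, $r=|\xi|$, the eigenvalues of $\La[EW]$ are $w^3W''$ and, $n-1$ times, $wW'/r$.

\begin{lemm}\label{barrier}
Let $0<\delta\leq1/\al$, $\delta\ne1$, and put
\[W_\delta=-\frac{w^{1+\delta}}{1+\delta}\ \ (\delta<1),\qquad W_\delta=-\frac{w^2}2+\frac{w^{1+\delta}}{\delta(1+\delta)}\ \ (\delta>1).\]
Then $W_\delta\leq0$, and $W_\delta\in C^1(\bar B)$ if $\delta>1$. For each $\e>0$ and all large $N$, the function $\ell-\e t+NW_\delta$ is a strict subsolution in $B$.
\end{lemm}
\begin{proof}
For $\delta<1$ the eigenvalues of $\La[EW_\delta]$ are $w^\delta(1-\delta r^2)$ and $w^\delta$. For $\delta>1$ they are $w^3-w^{\delta+2}+(1-\frac1\delta)w^\delta$ and $w-w^\delta/\delta$. In both cases they are at least $cw^\delta$. Hence $wf_*(\La[ENW_\delta])^{-\al}\leq(cN)^{-\al}w^{1-\al\delta}<\e$ for large $N$.
\end{proof}

\begin{lemm}\label{transl}
Assume \eqref{c2} and $\al\geq1$. There is an admissible $u_0$ satisfying (B4) such that $u_0+t$ solves \eqref{graph}.
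\end{lemm}
\begin{proof}
We seek a radial solution $W-t$ of \eqref{dual}, that is, $f_*(\La[EW])=w^{1/\al}$. On a small ball, after rescaling, the zero Dirichlet problem for this equation is a perturbation of $f_*(D^2W)=1$. The latter has the solution $(r^2-1)/2$, with linearization $\Delta/n$. The implicit function theorem gives a smooth, strictly convex solution near $0$, which is radial by local uniqueness.

Put $p=W'$, $q=p/r$ and $k=w^{1/\al-1}\geq1$. Let $\Theta:(0,K)\to(0,\infty)$ be the inverse of $s\mapsto f_*(s,1,\dots,1)$, where $K\leq\infty$. The equation reads
\[w^2p'=q\,\Theta(k/q).\]
In particular $p$ increases. Where $qw>1$ we have $k/q<1$, so $w^2p'\leq q$ and $(qw)'\leq0$. Thus $qw$ is bounded. Also $(\log(k/q))'=(\log(rk))'-\Theta(k/q)/(rw^2)$. On any compact subinterval of $(0,1)$, this is negative when $k/q$ is close to $K$. So $k/q$ stays in a compact subset of $(0,K)$ there, and the solution extends to all $r<1$.

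If $p$ were bounded, we would have $p'\geq c/w^2$ near $r=1$, which is not integrable. Hence $p\to\infty$, and $W$ is the transform of an admissible $u_0$. Since $p\leq C/w$, the value $W(1)$ is finite. Normalizing $W(1)=0$ gives (B4).
\end{proof}

\section{Solvability of the approximate problem}\label{approx}

In this section and the next we assume \eqref{c2}.

\subsection{Evolution equations}
The function $G=-f_*^{-\al}$ is concave on positive definite matrices. Let $G^{ij}$ be its derivatives at $\La$, in an orthonormal frame, and define
\[\T=\sum G^{ii},\quad\cL=\p_t-G^{ij}\nabla_{ij},\quad\fL=\cL+\T,\quad\cP Z=w\,\fL(EZ).\]
In the coordinates $\xi$ we have $\cP=\p_t-a^{kl}\p_{kl}$, where $a>0$ and $\operatorname{tr}a\geq w^4\T$. Homogeneity and concavity give $f_*(\la')\leq\sum f_*^i(\la)\la_i'$ for all $\la'\in\Gamma_n^+$. Consequently
\be\label{alg}
\sum G^{ii}\la_i=\al S,\qquad\T\geq\frac{\al S}{f_*},\qquad\sum f_*^i\geq f_*\Bigl(\frac{\la_1}{f_*},1,\dots,1\Bigr)-1.
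\ee

\begin{rmk}\label{rB2}
Under \eqref{c3}, the last inequality bounds $\la_1$ on the set in (B2). By \eqref{c2} that set is then compact in $\Gamma_n^+$, so (B2) holds. If $f$ is a multiple of $\sigma_k^{1/k}$ and $f=1$, then $f^i\kappa_{\max}\geq1/n$ for all $i$. Hence $\sum f_*^i=\sum f^i\kappa_i^2\geq\kappa_{\max}/n$, and on the set in (B2) we get $f_*^i\la_i^2=f^i\geq1/(n^2L)$.
\end{rmk}

From \eqref{dual} we obtain
\be\label{ev1}
\fL(E\ell)=0,\quad\fL S=0,\quad\fL v=-(1+\al)S,\quad\fL\bigl(v+(1+\al)tS\bigr)=0.
\ee
The point of $\M_t$ with normal $\nu$ is $\nabla v-v\nu$. Its horizontal part is $x=DU$, and its height is
\[Y=x\cdot\xi-U=\langle\nabla v,\nabla E\rangle-vE.\]
The tensor $\La$ is Codazzi, and $Y_i=\La_{ik}E_k$, $Y_{ij}=\La_{ijk}E_k+\La_{ij}E$. Also $Y_t=-\langle\nabla S,\nabla E\rangle+SE$. Therefore
\be\label{ev2}
\cL Y=(1-\al)SE,\qquad\cP Y=\cL Y-\frac2E\sum G^{ii}\la_iE_i^2\geq-3\al SE.
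\ee

The next computation is of Pogorelov type. We use the splitting of indices from \cite{SUW}, as is done in \cite{WX1}.

\begin{lemm}\label{pog}
Let $v$ solve \eqref{dual}, and let $\eta$ be smooth. Suppose that at some point with $t>0$ we have $\eta>0$ and $\fL\eta\leq0$, and that $\eta^2\la_1$ has a maximum there relative to nearby points at times not later than $t$. Then at this point
\[\eta^2\la_1\leq f_*(\La)\bigl(\al^{-1}\eta^2+24|\nabla\eta|^2\bigr).\]
\end{lemm}
\begin{proof}
Diagonalize $\La$ at the point. The identity $\La_{11ii}=\La_{ii11}+\la_i-\la_1$ gives
\[\cL\La_{11}=G^{pq,rs}\La_{pq1}\La_{rs1}+(1-\al)S+\la_1\T.\]
Put $b=\log\La_{11}$, so that $b_j=-2\eta_j/\eta$. Since $\cL\eta\leq-\T\eta$,
\[0\leq\cL(b+2\log\eta)\leq\frac{G^{pq,rs}\La_{pq1}\La_{rs1}}{\la_1}+\frac S{\la_1}-\T+\frac32\sum_jG^{jj}b_j^2.\]
Let $J=\{j:G^{jj}>4G^{11}\}$. By concavity,
\[G^{pq,rs}\La_{pq1}\La_{rs1}\leq-2\sum_{j\in J}\frac{G^{jj}-G^{11}}{\la_1-\la_j}\La_{11j}^2\leq-\frac32\la_1\sum_{j\in J}G^{jj}b_j^2.\]
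The indices outside $J$ contribute at most $24G^{11}|\nabla\eta|^2/\eta^2$. Now use $G^{11}\leq\al S/\la_1$ and $\T\geq\al S/f_*$.
\end{proof}

We record the regularity theory that we use. By \eqref{c2}, bounds $S\leq C$ and $\la_1\leq C$ confine $\La$ to a compact set of positive definite matrices. Equation \eqref{dual} is then concave and uniformly parabolic. The Evans--Krylov and Schauder estimates \cite{Lieb} bound all higher derivatives locally, and up to $t=0$ when the initial data are smooth.

\subsection{Data that are constant outside a compact set}

\begin{prop}\label{hyp}
Let $v_0\in C^\infty(\HH^n)$ satisfy $\La[v_0]>0$ and be constant outside a compact set. Then \eqref{dual} has a smooth solution on $\HH^n\times[0,\infty)$ with $\La>0$ and initial value $v_0$, such that
\begin{gather}
S\leq\min\{\sup S(\cdot,0),\,R^{-\al}\},\qquad v_0-R\leq v\leq v_0,\label{Sup}\\
\frac{v_0-v(\cdot,t)}{1+\al}\leq tS(\cdot,t)\leq2\bigl(v_0-v(\cdot,2t)\bigr).\label{harn}
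\end{gather}
\end{prop}
\begin{proof}
Since $\La[v_0]>0$, both the constant and the maximum of $v_0$ are negative. Closed hyperbolic $n$-manifolds exist \cite{Borel}. Their fundamental groups are residually finite by Malcev's theorem, so they have finite covers of arbitrarily large injectivity radius. Transplant $v_0$ to such a cover, extend it by the constant, and solve \eqref{dual} there for a short time. All estimates below are independent of the cover.

We have $\cL S=-\T S\leq-\al S^{2+1/\al}$, which gives \eqref{Sup}. By \eqref{ev1} and the maximum principle, $v+((1+\al)t+C)S\geq0$ for a large constant $C$. This bounds $S$ from below on bounded time intervals. In the Klein model centered at any point, $U$ is convex and $|U|\leq\sup|v|$. Hence $|\nabla v|\leq2\sup|v|$. For large $N$, the function $\eta=-e^{-Nt}v$ satisfies $\fL\eta\leq0$, so Lemma \ref{pog} bounds $\la_1$. The solution therefore exists for all time, with uniform estimates on bounded time intervals.

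For \eqref{harn} we use the Harnack argument of Andrews \cite{And}. Differentiating $S_t=G^{ij}\La[S]_{ij}$ in time, and using the concavity of $f_*$, gives $\fL S_t\geq\frac{1+\al}\al S_t^2/S$. Thus $Q=S_t/S$ satisfies
\[\cL Q-2G^{ij}Q_i(\log S)_j\geq\frac{1+\al}\al Q^2.\]
It follows that $Q\geq-\frac\al{(1+\al)t}$, so $R^\al S$ is nondecreasing in $t$. Integrating $v_t=-S$ over $[0,t]$ and over $[t,2t]$ gives \eqref{harn}.

Finally, lift the solutions to $\HH^n$, let the injectivity radius tend to infinity, and pass to a convergent subsequence.
\end{proof}

\subsection{The approximating solutions}\label{ss-approx}
After an isometry of $\R^{n,1}$ we may assume
\be\label{norm}
u_0(0)=0,\qquad Du_0(0)=0.
\ee
Then $0\in\Omega$, $U_0\geq U_0(0)=0$, and $u_0\geq0$ is proper. Under (B4) we have $U_0\leq0$ on $\bar B$ and $U_0=0$ on $\p B$ before normalizing, and a translation suffices. So (B4) now means that $U_0\in C(\bar B)$ and that $U_0$ is the restriction of an affine function on $\p B$.

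Exhaust $\Omega$ by compact convex sets $K_j\subset\operatorname{int}K_{j+1}$. Choose $\Psi_j$, the sum of $-w$ and a smooth convex function on $\R^n$, with
\[\Psi_j<-1\text{ on }K_j,\qquad\Psi_j>j+3+\max_{K_{j+1}}U_0\text{ on }\bar B\setminus\operatorname{int}K_{j+1}.\]
Choose $A_j>1+\max_{\bar B}\Psi_j$, and then $\rho_j\geq1$ such that $A_j-\rho_jw<-1$ on $K_j$. Let $\mathfrak m$ be the convolution of $\max\{s_1,s_2,s_3\}$ with an even product mollifier supported in $[-\frac12,\frac12]^3$. Define
\be\label{glue}
U_0^j=\mathfrak m(U_0,\Psi_j,A_j-\rho_jw),
\ee
where the first argument is replaced by $-\infty$ off $K_{j+1}$. This function is smooth in $B$, and its Hessian dominates a convex combination of the Hessians of the arguments. Thus $D^2U_0^j>0$, and under (B3) the initial speeds are bounded uniformly in $j$, by the concavity of $f_*$. Moreover,
\[U_0^j=U_0\text{ on }K_j,\qquad U_0^j\geq\min\{U_0,j\}\text{ on }\bar B,\qquad U_0^j=A_j-\rho_jw\text{ near }\p B.\]

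Apply Proposition \ref{hyp} to $E(U_0^j-A_j)$. We obtain a solution $U^j=wv^j$ of \eqref{dual} that satisfies \eqref{Sup} and \eqref{harn}. It is continuous on $\bar B\times[0,\infty)$ and equals $A_j\geq j$ on $\p B$, so the usual comparison principle applies to it. Since $U^j\leq A_j-\rho_jw$ near $\p B$, the map $DU^j(\cdot,t)$ is onto $\R^n$. The Legendre transform $u^j$ satisfies
\[0\leq u_0^j\leq u^j\leq u_0^j+R,\]
and $u_0^j=u_0$ on any given compact set for large $j$. The functions $U^j$ are convex in $\xi$, locally bounded in $\Omega$, and equicontinuous in $t$. After passing to a subsequence, $U^j\to U$ locally uniformly in $\Omega\times[0,\infty)$. Their gradients are locally bounded, uniformly in $j$.

\section{Local estimates}\label{local}

Fix $T>0$. The estimates of this section hold for all large $j$, with constants independent of $j$. The quantities $S,Y,x,\fL,\dots$ are those of $U^j$.

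\subsection{Local bounds for the speed}
Let $K\subset\Omega$ be compact, let $\xi_0\in K$, and let $\ell_{\xi_0}$ be the tangent affine function of $U_0$ at $\xi_0$. Strict convexity near $K$ and convexity on $\bar B$ give
\be\label{quad}
U_0^j-\ell_{\xi_0}\geq c|\xi-\xi_0|^2\quad\text{on }\bar B.
\ee

\begin{lemm}\label{speed}
On $K\times[0,T]$ we have $ct\leq U_0-U^j\leq Ct$ and $c\leq S\leq C$.
\end{lemm}
\begin{proof}
By \eqref{quad}, there is a small $\rho>0$ such that a function $\ell-\rho w$ touches $U_0^j$ from below at $\xi_0$ and lies below it on $\bar B$. Comparison with the expanding hyperboloid gives $U^j(\xi_0,t)\geq U_0(\xi_0)-\rho^{-\al}t$ for all $t$.

Next let $\chi_0\geq0$ be a cutoff function that equals $1$ on $K$ and is supported in the interior of a compact set $K'\subset\Omega$. For small $c$, the function $U_0-ct\chi_0$ is a supersolution on $K'\times[0,T]$. It dominates $U^j$ on the parabolic boundary, hence everywhere. The bounds for $S$ now follow from \eqref{harn}.
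\end{proof}

\subsection{Local $C^1$ estimates}
For $A>0$ let $\Sigma_A=\{(\xi,t)\in B\times[0,T]:Y\leq A\}$. We do not yet know that this set lies over $\Omega$.

\begin{lemm}\label{grad}
On $\Sigma_A$ we have $|x|\leq C$, $E\leq C$ and $c\leq S\leq C$. The slice of $\Sigma_A$ at $t=0$ is a compact subset of $\Omega$ independent of $j$.
\end{lemm}
\begin{proof}
On $\Sigma_A$ we have $u_0^j(x)\leq u^j(x,t)=Y\leq A$. For large $j$, convexity gives $\{u_0^j\leq A\}=\{u_0\leq A\}$. This bounds $x$ and proves the last assertion. By \eqref{Sup},
\be\label{gap}
U_0^j(\xi)-x\cdot\xi+u_0(x)\leq U^j(\xi,t)+Rw-x\cdot\xi+u^j(x,t)=R(t)w(\xi).
\ee
Use $U_0^j(\xi)\geq y\cdot\xi-u_0(y)$ for $|y-x|\leq1$. The left side of \eqref{gap} is then at least $|\xi|-\sup_{|y-x|\leq1}|Du_0(y)|$. Hence $|\xi|-R(T)w\leq1-c$, which bounds $E$.

The point $\xi'=Du_0(x)$ lies in a fixed compact subset of $\Omega$. By \eqref{quad} and \eqref{gap}, $c|\xi-\xi'|^2\leq R(t)$. So for small $t$, $\xi$ also lies in a fixed compact subset of $\Omega$, and Lemma \ref{speed} applies. For the remaining $t$ we have $S\leq R^{-\al}\leq C$. Finally, \eqref{harn} and Lemma \ref{speed} give
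\[(1+\al)tS\geq(U_0^j-U^j)(\xi,t)\geq u^j(x,t)-u_0(x)\geq(U_0-U^j)(\xi',t)\geq ct.\qedhere\]
\end{proof}

\subsection{Positivity for the linearized equation}
The next lemma serves as a strong maximum principle. It requires no bound on the second derivatives.

\begin{lemm}\label{pos}
Assume one of (B1)--(B4). For each $A$ there are a compact set $K\subset\Omega$ and $c>0$ such that every smooth $\zeta\geq0$ on $B\times[0,T]$ with $\fL\zeta\geq0$ satisfies
\[\zeta\geq c\min_K\zeta(\cdot,0)\quad\text{on }\Sigma_A.\]
\end{lemm}
\begin{proof}
By the maximum principle it suffices to find a function $\phi$ with the following properties:
\begin{itemize}
\item $\{\phi>0\}$ is relatively compact in $B\times[0,T]$, and $\fL\phi\leq0$ there;
\item $\phi\geq c$ on $\Sigma_A$;
\item $\phi(\cdot,0)\leq C$, and $\phi(\cdot,0)\leq0$ off a fixed compact set $K\subset\Omega$.
\end{itemize}
In the first three cases $\{\phi>0\}$ will lie in some $\Sigma_{A'}$, so Lemma \ref{grad} provides the compactness and the set $K$. We write $|p|_G^2=G^{ij}p_ip_j$.

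\smallskip\emph{Case (B1).} Let $\psi=A+1-Y$, so that $\cL\psi\leq0$ by \eqref{ev2}. Take $\phi=\psi_+^\beta E^N$, where $N+1\geq2E^2$ on $\Sigma_{A+1}$ and $\beta=N^2+1$. With $p=\nabla\log\psi$ and $q=\nabla\log E$,
\begin{align*}
\frac{\fL\phi}\phi&\leq(1-N)\T+\beta|p|_G^2+N|q|_G^2-|\beta p+Nq|_G^2\\
&\leq(1-N)\T+\Bigl(N+\frac{N^2}{\beta-1}\Bigr)|q|_G^2\leq\Bigl(2-\frac{N+1}{E^2}\Bigr)\T\leq0.
\end{align*}
Here we used $|q|_G^2\leq(1-E^{-2})\T$.

\smallskip\emph{Case (B2).} Let
\[\psi=b-Y-U^j+|\xi|^2=b-x\cdot\xi+|\xi|^2,\]
with a constant $b\geq3$ so large that $\psi\geq1$ on $\Sigma_A$. Since $U^j\geq-R$, the set $\{\psi\geq0\}$ lies in $\Sigma_{b+1+R(T)}$. On it, \eqref{ev1}, \eqref{ev2} and Lemma \ref{grad} give
\[\cP\psi\leq C_1-c_1\T.\]

Consider a point with $0<\psi\leq1$ and $\T\leq C_1/c_1$. There $\sum f_*^i$ is bounded, so (B2) gives $G^{ii}\geq c(1+\la_i)^{-2}$. We have $d\psi=-(x-2\xi)\cdot d\xi-D^2U^j(\xi,\cdot)$ and $D^2U^j=w\La$. In an orthonormal eigenframe of $\La$ this reads
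\[\psi_i=-(p_i+w\la_iq_i),\]
where $p_i$ are the components of the covector $(x-2\xi)\cdot d\xi$ and $q_i$ those of the vector $\xi\cdot\p_\xi$. These components are bounded, and
\[\sum p_iq_i=x\cdot\xi-2|\xi|^2=b-\psi-|\xi|^2\geq1.\]
So for some $i$, the numbers $p_i$ and $q_i$ have the same sign and are bounded away from zero. Thus $|\psi_i|\geq c(1+\la_i)$, and $|\nabla\psi|_G^2\geq c_2$.

Take $\phi=Ee^{-Nt}\psi_+^2$. Then
\[we^{Nt}\fL\phi=2\psi\,\cP\psi-2|\nabla\psi|_G^2-N\psi^2.\]
This is nonpositive where $\T\geq C_1/c_1$. It is nonpositive at the other points of $\{\psi>0\}$ once $N\geq\max\{2C_1,C_1^2/c_2\}$.

\smallskip\emph{Case (B3).} Here $S\leq C_0$ everywhere, by \eqref{Sup}. Choose $\e>0$ such that $S-\e E\geq2c>0$ on $\Sigma_A$. Put $C_1=\al C_0^2/\e$ and
\[\phi=S-\e E-\delta(Y+C_1t),\]
with $\delta>0$ so small that $\phi\geq c$ on $\Sigma_A$. Recall that $Y\geq0$. Where $\phi>0$ we have $Y\leq C_0/\delta$ and $E\leq C_0/\e$. Therefore
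\[\fL\phi=-\delta\bigl((1-\al)SE+C_1+\T(Y+C_1t)\bigr)\leq0.\]

\smallskip\emph{Case (B4).} Now $\Omega=B$, and $U_0=\ell$ on $\p B$ for some $\ell$. Put $z^j=v^j-E\ell+R$. By concavity,
\[z^j_t=G(\La)-G(Rg)\leq\frac\al nR^{-1-\al}(\Delta z^j-nz^j)\qquad(t>0).\]
The limit $z$ satisfies this inequality in the viscosity sense, and so does $z-\e E$. Moreover $wz\leq U_0-\ell+Rw$, and $U_0<\ell$ in $B$. Thus $z-\e E$ is negative for small $t$ and near infinity, so $z\leq0$ by the maximum principle. At each fixed point, $z<0$ for small $t\geq0$. The strong maximum principle then gives $z<0$ everywhere. Since $E\leq C$ on $\Sigma_A$, it follows that $z^j\leq-2c$ there. Take
\[\phi=E(\ell-\e)-v^j-(1+\al)tS.\]
Then $\fL\phi=0$. As $(1+\al)tS\leq R$, we have $\phi\geq-z^j-\e E\geq c$ on $\Sigma_A$ for small $\e$. Finally $w\phi\leq\ell-U_0+Rw-\e$, which is negative near $\p B$.
\end{proof}

\subsection{Local $C^2$ estimates}
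Choose $\chi\in C^\infty(\Omega)$, constant near $0$, with
\[0<\chi\leq d,\qquad|D\chi|\leq1,\qquad D^2\chi\geq-\tfrac12D^2U_0.\]
A locally finite sum of small bump functions will do. Then $\td U_0=U_0+\chi$ is the transform of an admissible function. It satisfies the same one of Conditions B as $U_0$, and it satisfies \eqref{norm} up to a vertical translation.

Define $\td U_0^j$ by \eqref{glue} with the same $\Psi_j,A_j,\rho_j$, and let $\td U^j$ be the corresponding solutions. After passing to a further subsequence, all the preceding lemmas apply to them. The difference $\td U_0^j-U_0^j$ lies between $0$ and $\chi$ in $\Omega$, and vanishes off $\Omega$. By comparison, $\zeta=\td v^j-v^j\geq0$. By the concavity of $G$,
\be\label{both}
\fL\zeta\leq0\leq\td\fL\zeta,
\ee
where $\td\fL$ is the linearized operator of $\td v^j$.

For $h\in\mathcal H$ put
\[Z_h=h+\frac2j\bigl(U^j+(1+\al)tSw\bigr).\]
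Then $\cP Z_h=0$. At $t=0$ we have $Z_h\geq\chi$ in $\Omega$. Off $\Omega$ at $t=0$, and on $\p B$ at all times, we have $Z_h\geq0$, because $h\geq-2$ and $U^j\geq j$. The maximum principle gives
\be\label{Zh}
0\leq\td U^j-U^j\leq Z_h\leq h+\frac2j(U^j+R)\quad\text{on }\bar B\times[0,T].
\ee

\begin{lemm}\label{C2}
For each compact $K_0\subset\Omega$, we have $\la_1\leq C$ on $K_0\times[0,T]$.
\end{lemm}
\begin{proof}
The height function of $\td U^j$ is bounded on $K_0\times[0,T]$. Apply Lemma \ref{pos} to $\td U^j$ and $\zeta$, using \eqref{both}. It gives $\e>0$ such that $\td U^j-U^j\geq2\e$ on $K_0\times[0,T]$. Decrease $\e$ so that $K_0\subset K':=\{d\geq\e/2\}$, and set
\[\eta=E(\td U^j-U^j-\e).\]
Then $\fL\eta\leq0$, and $\eta\geq\e$ on $K_0\times[0,T]$. By \eqref{Zh}, $\eta<0$ on $\p K'\times[0,T]$ for large $j$. On $K'\times[0,T]$ the functions $\eta$ and $|\nabla\eta|$ are bounded, and so is $f_*(\La)$ by Lemma \ref{speed}. The maximum of $\eta_+^2\la_1$ is either attained at $t=0$ or bounded by Lemma \ref{pog}.
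\end{proof}

\begin{prop}\label{exist}
Assume one of (B1)--(B4). There is a graphical solution on $[0,\infty)$ with initial value $u_0$ and Gauss image $\Omega$. It satisfies (iii), and \eqref{Sup} and \eqref{harn} hold in $\Omega$.
\end{prop}
\begin{proof}
By Lemmas \ref{speed} and \ref{C2}, $U^j\to U$ locally smoothly in $\Omega\times[0,\infty)$, and $D^2U>0$. It remains to show that $DU(\cdot,t)$ is onto.

Fix $x\in\R^n$ and $t\leq T$, and let $\xi_j=Du^j(x,t)$. Then $(\xi_j,t)\in\Sigma_A$ with $A=u_0(x)+R(T)$, and $U^j(\xi_j,t)\leq|x|$. Lemma \ref{pos}, applied to $EZ_h$, gives $Z_h(\xi_j,t)\geq c>0$, with $c$ independent of $j$ and $h$. By \eqref{Zh}, $d(\xi_j)\geq c/2$ for large $j$. So a subsequence of $\xi_j$ converges to some $\xi\in\Omega$, and $DU(\xi,t)=x$.

The estimates pass to the limit. Inequality (iii) extends from $\Omega$ to $\p\Omega$ by taking radial limits.
\end{proof}

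\section{Uniqueness}\label{uniqueness}

In this section only \eqref{c1} is assumed, except in its last paragraph. Every graphical solution has $u_t>0$, so $U\leq U_0$. Under (iii), the domain of $U(\cdot,t)$, and hence the Gauss image, does not depend on $t$.

\subsection{Comparison}

\begin{lemm}\label{contact}
Let $u$ be a graphical solution whose Gauss images lie in an open convex set $D\subset B$. Let $Z\in C(\bar D\times[0,T])$ be convex in $\xi$, with $Z<U$ at $t=0$. If $Z<U$ fails somewhere, then there is $t_1>0$ such that $Z\leq U$ on $\bar D\times[0,t_1]$, with equality at a point $(\xi_1,t_1)$. If $Z(\cdot,t_1)$ has a subgradient at $\xi_1$, then $\xi_1$ lies in the Gauss image of $\M_{t_1}$, and $Z$ is not a smooth strict subsolution at $(\xi_1,t_1)$.
\end{lemm}
\begin{proof}
The function $U$ is lower semicontinuous in $(\xi,t)$, so $\{U\leq Z\}$ is compact. Let $t_1>0$ be its earliest time. For $t<t_1$ we have $u(x,t)\leq\sup_{\bar D}(x\cdot\xi-Z(\xi,t))$. By continuity this also holds at $t_1$. Taking Legendre transforms gives $Z\leq U$ at $t_1$.

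A subgradient of $Z$ at $\xi_1$ is a subgradient of $U$, so \eqref{subgr} applies, and $U$ is smooth near $(\xi_1,t_1)$. If $Z$ is smooth there, then $D^2U\geq D^2Z$ and $U_t\leq Z_t$. This is impossible for a strict subsolution.
\end{proof}

\begin{lemm}\label{comp}
Let $u_1,u_2$ be graphical solutions on $[0,T]$ that satisfy (iii) and have the same Gauss image $\Omega\ni0$. Given $\mu>1$ and $\e>0$, there is $s_0=s_0(\mu,\e,\al)<1$ such that, for $s_0<s<1$, $\xi\in\Omega$ and $0<\mu t\leq T$,
\[U_1(s\xi,\mu t)\leq U_2(\xi,t)+m_s+\e R(t),\]
where $m_s=\sup_{\bar\Omega}\bigl(U_1(s\,\cdot,0)-U_2(\cdot,0)\bigr)<\infty$.
\end{lemm}
\begin{proof}
Fix $\tau\in(0,T/\mu]$. Since $s\bar\Omega\subset\Omega$, the function
\[Z(\xi,t)=U_1(s\xi,\mu t)-m_s-\e R(\tau)\]
is smooth and convex in $\xi$ on a neighborhood of $\bar\Omega$, for $0\leq t\leq\tau$. Also $Z<U_2$ at $t=0$. At a contact point given by Lemma \ref{contact},
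\[U_2(\xi,0)-R(\tau)w\leq U_2(\xi,t)=Z\leq U_2(\xi,0)-\e R(\tau),\]
so $w\geq\e$. On $\{w\geq\e\}$, the values of $g$ and $w$ at $s\xi$ and at $\xi$ agree up to factors that tend to $1$ uniformly as $s\to1$. By the min-max principle, the same is true of the eigenvalues of $\La[EU_1](s\xi,\mu t)$ and $\La[EZ](\xi,t)$. By monotonicity and homogeneity, and because $\mu>1$, $Z$ is a strict subsolution there when $s$ is close to $1$. This contradicts Lemma \ref{contact}.
\end{proof}

Suppose that $u_1,u_2$ satisfy (iii) and have the same initial value, normalized by \eqref{norm}. Then $m_s\leq0$ by convexity. Letting $s\to1$, $\e\to0$ and $\mu\to1$ gives $U_1\leq U_2$. By symmetry, $u_1=u_2$.

\subsection{Existence of the flow lines}
Clearly (iii) implies (ii). Assume (ii), and let $\ell(\xi)=x_0\cdot\xi-u_0(x_0)$ for some $x_0$. The strict subsolution $\ell-Rw-\e(1+t)$ lies strictly below $U$ at $t=0$ and on $\p B$. By Lemma \ref{contact} it lies below $U$ everywhere. Letting $\e\to0$ and taking the supremum over $x_0$ gives (iii).

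Next assume (iii). The normal flow lines are the curves $(x(t),u(x(t),t))$ with
\be\label{ode}
\dot x=\frac{F^\al Du}{\sqrt{1-|Du|^2}}.
\ee
They are timelike and future directed. To prove (i) it suffices to show that they cannot leave every compact set, in either time direction.

The function $u_0$ lies above an affine function of slope less than $1$. Therefore
\be\label{past}
\text{the causal past of a bounded set meets $\{x_{n+1}\geq u_0\}$ in a bounded set.}
\ee
This controls the backward direction. In the forward direction, a flow line starting over $x_0$ stays in the set
\[\{x:u(x,T)\geq u_0(x_0)+|x-x_0|\}.\]
By (iii), $u(x,T)\leq u_0(y)+\sqrt{|x-y|^2+R(T)^2}$ for every $y$. Take $y=x_0+\frac{x-x_0}{|x-x_0|}$, for which $u_0(y)\leq u_0(x_0)+1-c$ with $c>0$ independent of $x$. This shows that the set is bounded. Hence \eqref{ode} generates diffeomorphisms of $\R^n$, and (i) holds. The map $X$ is determined by $u$ and $X(\cdot,0)$.

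\subsection{Solutions whose values at infinity move}
Suppose that (ii) fails. We show that $\al\geq1$, that some $\M_{t_1}$ with $t_1>0$ is incomplete, and that (i) fails.

There are $\ell(\xi)=x_0\cdot\xi-u_0(x_0)$ and $\e>0$ such that $U<\ell-\e(1+t)$ at some point of $\p B\times(0,T]$. Let
\[Z=\ell-\e(1+t)+NW_\delta\]
be a strict subsolution from Lemma \ref{barrier}. By Lemma \ref{contact} it touches $U$ from below at a point $(\theta,t_1)$ with $t_1>0$, and $Z$ has no subgradient there. In particular $|\theta|=1$. If $\al<1$ we may take $\delta=1/\al>1$. Then $Z(\cdot,t_1)\in C^1(\bar B)$, which is a contradiction. So $\al\geq1$.

Now take $\delta=1/(1+\al)$, and move the origin to $(x_0,u_0(x_0)+\e(1+t_1))$. Then
\be\label{below}
u_0(x)\leq|x|-\e,\qquad U(\theta,t_1)=0,\qquad U(\cdot,t_1)\geq-Cw^{1+\delta}.
\ee
Put $\omega(s)=u(s\theta,t_1)-s$ and $\gamma=\frac{1+\delta}{1-\delta}>1$. Since $w^2\leq2(1-\theta\cdot\xi)$, the last two relations give
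\be\label{decay}
0\leq\omega(s)\leq\sup_{z\geq0}\bigl(-sz+C(2z)^{\frac{1+\delta}2}\bigr)=C's^{-\gamma}\qquad(s>0).
\ee
By convexity, $0\leq-\omega'(s)\leq2\omega(s/2)/s\leq Cs^{-1-\gamma}$. The curve in $\M_{t_1}$ over the ray $s\theta$, $s\geq1$, has length at most $\int_1^\infty\sqrt{2|\omega'|}\,ds<\infty$. So $\M_{t_1}$ is incomplete.

Finally, suppose that (i) holds. We will show that the far points of this curve all come from one compact subset of $\M_0$. The argument is a Lorentzian version of the monotonicity of distance along steepest descent curves of quasi-convex functions \cite{MP}.

Use the coordinates
\[a=x_{n+1}-x\cdot\theta,\qquad b=x_{n+1}+x\cdot\theta,\qquad y=x-(x\cdot\theta)\theta,\]
in which $\langle X,X\rangle=-ab+|y|^2$. Both $a$ and $b$ increase strictly along flow lines. Fix $\sigma\in(0,1)$ with $\mu:=\sigma/(1-\sigma)<\gamma-1$. By \eqref{decay}, there are $C_2$ and $b_0$ such that, for $b\geq b_0$, the point $P(b)$ with coordinates
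\[(a_P,\ \sigma b,\ 0),\qquad a_P=C_2b^{-\gamma},\]
lies above $\M_{t_1}$. It then lies above every $\M_t$ with $t\leq t_1$. By convexity,
\be\label{mono}
\langle X-P(b),\nu\rangle\geq0\qquad\text{for }X\in\M_t,\ t\leq t_1.
\ee

Let $Q\in\M_{t_1}$ lie over $s\theta$ with $s$ large. Its coordinates $(a_Q,b_Q,0)$ satisfy $0\leq a_Q\leq Cb_Q^{-\gamma}$. Consider the flow line that ends at $Q$, and parametrize its part in $\{b\geq b_0\}$ by $b$. Put
\[\mathcal E(b)=\langle X-P(b),X-P(b)\rangle=(1-\sigma)b\,(a_P-a)+|y|^2.\]
By \eqref{mono}, the motion of $X$ contributes a nonnegative term to $\mathcal E'$. The motion of $P$ gives
\[\mathcal E'\geq-\sigma(a_P-a)-\gamma(1-\sigma)a_P\geq-\frac\mu b\,\mathcal E-Cb^{-\gamma}.\]
Thus $(b^\mu\mathcal E)'\geq-Cb^{\mu-\gamma}$. Also $\mathcal E(b_Q)\leq Cb_Q^{1-\gamma}$. Since $\mu-\gamma<-1$, integration from $b$ to $b_Q$ gives $\mathcal E(b)\leq Cb^{1-\gamma}$. Together with $a\leq a_Q\leq Cb^{-\gamma}$, this yields
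\be\label{tube}
|a|\leq Cb^{-\gamma},\qquad|y|^2\leq Cb^{1-\gamma},
\ee
with $C$ independent of $Q$.

There is $b_1\geq b_0$ such that every point satisfying \eqref{tube} with $b\geq b_1$ has $x_{n+1}-|x|\geq a-|y|>-\e$. By \eqref{below}, such a point is not on $\M_0$. So whenever $b_Q>b_1$, the flow line crosses $\{b=b_1\}$, and by \eqref{tube} it does so within a fixed bounded set. By \eqref{past} it starts in a fixed compact subset of $\M_0$. Hence the continuous map $X(\cdot,t_1)$ sends a compact set onto an unbounded set. This contradiction shows that (i) implies (ii).

To finish the proof of Theorem \ref{uniq}, let $\al\geq1$ and assume \eqref{c2}. The translator of Lemma \ref{transl} violates (iii). Proposition \ref{exist} gives a graphical solution with the same initial value that satisfies (iii). \qed

\section{Convergence}\label{conv}

Proposition \ref{exist} and Theorem \ref{uniq} give the existence and uniqueness assertions of Theorem \ref{main}. We now prove the remaining ones.

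\subsection{The rescaled limit}
Assume \eqref{norm}. By \eqref{harn}, $(1+\al)tSw\geq-U$ in $\Omega$. Since $R'/R=1/((1+\al)t)$, this says that $U/R$ is nonincreasing in $t$. Also $U/R\geq-w$. Hence $U/R$ decreases, locally uniformly in $\Omega$, to a convex function $V$ with $-w\leq V\leq0$. As $U(0,t)<0$ for $t>0$, we have $V(0)<0$, and so $V<0$ in $\Omega$.

The rescaled graph functions $u(Rx,t)/R$ are $1$-Lipschitz and increase to $\sup_\Omega(x\cdot\xi-V(\xi))$. So they converge locally uniformly. A translation of $\M_0$ does not change the limit.

For two solutions with the same $\Omega$, divide the inequality of Lemma \ref{comp} by $R(t)$ and let $t\to\infty$. This gives $\mu^{1/(1+\al)}V_1(s\xi)\leq V_2(\xi)+\e$. It follows that $V_1\leq V_2$, and by symmetry $V_1=V_2$.

\subsection{Convergence to the hyperboloid}
All slopes of the limit lie in $\bar\Omega$, so it can be $\HH^n$ only if $\Omega=B$. Conversely, let $\Omega=B$. On $\{w\geq\e\}$, comparison with a supersolution gives
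\be\label{upper}
U\leq\max_{\{w\geq\e\}}U_0-R(t)(w-\e).
\ee
Hence $V\leq-w+\e$ for every $\e>0$, and $V=-w$.

To obtain smooth convergence we use Wang's parabolic version \cite[Corollary 1.2]{YW} of Savin's small perturbation theorem. It states the following. Let $\psi$ be a smooth solution of $\psi_t=\mathcal F(D^2\psi,D\psi,\psi,x,t)$ in a cylinder. Suppose that $\mathcal F$ is nondecreasing in the matrix variable, and is smooth and uniformly elliptic near the $2$-jet of $\psi$. Then every solution that is sufficiently close to $\psi$ in $L^\infty$ is as close to it as we wish in $C^2$, and satisfies a uniform $C^{2,\beta}$ bound, on a smaller cylinder.

Apply this to the rescalings \eqref{scale} for $t\in[1,2]$, with $\psi=-R(t)w$. These satisfy $S\leq R^{-\al}\leq1$. We may therefore replace $G$ by $\max\{G,-2\}$, extended by $-2$ off the positive cone, which is continuous and monotone by \eqref{c2}. Then apply the Schauder estimates to the linear equation satisfied by $U^\mu-\psi$. By Lorentz invariance we obtain constants $\e_0$ and $C_k$, independent of $\nu_0\in\HH^n$ and $t$, such that
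\be\label{reg}
|\nabla^k(v/R+1)|(\nu_0,t)\leq C_km\quad\text{whenever }m:=\sup_{B_1(\nu_0)\times[t/2,t]}|v/R+1|\leq\e_0.
\ee
Here $B_1(\nu_0)$ is the hyperbolic unit ball. This proves (a).

For (b) we drop the normalization \eqref{norm}. If $u_0-|x|$ is bounded, so is $U_0$. Then (iii) and \eqref{upper} give $|U+Rw|\leq\sup|U_0|$, that is, $|v/R+1|\leq CE/R$.

If $|x|\leq u_0\leq\sqrt{|x|^2+C}$, then $-R(t_0)w\leq U_0\leq0$ for some $t_0$, and $U=0$ on $\p B$ by (ii). Use \eqref{upper}, and Lemma \ref{contact} with $Z=-R(t+t_0)w-\e(1+t)$. We obtain $-R(t+t_0)\leq v\leq-R(t)$, so $|v/R+1|\leq C/t$ on all of $\HH^n$.

Now \eqref{reg} gives both rates. They are attained by the solutions $U=1-R(t+1)w$ and $U=-R(t+1)w$, respectively.

\subsection{Convergence to a self-expander}
Assume \eqref{c3} and \eqref{norm}. The rescalings satisfy
\[U^\mu\geq R(t)V\geq-R(t)w,\qquad U^\mu(\cdot,0)\geq0,\]
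and $U^\mu\to R(t)V$ locally uniformly in $\Omega\times[0,\infty)$ as $\mu\to\infty$.

We first show that $V\to0$ at $\p\Omega$. For $h\in\mathcal H$ and $\e>0$, consider
\[Z=N(h^2-2h)-\e\bigl(w+t+R(1)\bigr)\quad\text{on }\bar\Omega\times[0,1].\]
Since $Z\leq-\e R(1)$, a contact point with $U^\mu$ must have $w\geq\e$. At such a point $\La[EZ]=\e g+2NE\,dh\otimes dh$, so
\[f_*(\La[EZ])\geq f_*(2N\e^3,\e,\dots,\e).\]
By \eqref{c3}, $Z$ is a strict subsolution there when $N=N(\e)$ is large. Lemma \ref{contact} gives $Z<U^\mu$. Hence $R(1)V\geq-2Nd-\e(2+R(1))$, which proves the claim.

Let $K_0\subset\Omega$ be compact. Choose $\e>0$ with $R(1)V\leq-4\e$ on $K_0$. Then choose a compact set $K'$ with $K_0\subset K'\subset\Omega$ and $R(2)V>-\e$ on $\p K'$. For large $\mu$, the function
\[\eta=E\bigl(\e(|\xi|^2-2)-U^\mu\bigr)\]
is negative on the parabolic boundary of $K'\times[0,2]$, and is at least $\e$ on $K_0\times[1,2]$. Its gradient is bounded independently of $\mu$.

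Where $\eta>0$ we have $U^\mu<-\e$, and hence $R(t)>\e$. So \eqref{Sup} and \eqref{harn} give $c\leq S\leq C$ there. Moreover $\fL\eta\leq(1+\al)S-c\T$. By \eqref{alg} and \eqref{c3}, this is negative wherever $\la_1$ is large. Lemma \ref{pog} therefore bounds $\eta_+^2\la_1$ independently of $\mu$.

Consequently $U^\mu\to R(t)V$ locally smoothly in $\Omega\times(1,2]$, and $D^2V>0$. Substituting $R(t)V$ into \eqref{dual} gives
\[f_*(\La[EV])^{-\al}=-EV,\]
which is the equation $F^\al=-\langle X,\nu\rangle$. This proves (c) and completes the proof of Theorem \ref{main}. \qed

\end{document}
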